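\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\oo}{\otimes}
\newcommand{\git}{/\!\!/}
\newcommand{\lra}{\longrightarrow}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
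\newtheorem*{covariants*}{Theorem on Covariants of Self--dual Representations}
\newtheorem*{adjoint*}{Theorem on Adjoint Covariants}
\newtheorem*{locus*}{Theorem on the non--Cohen--Macaulay Locus}
\newtheorem*{ext*}{Theorem on the First Ext Module}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Cohen--Macaulay modules of covariants of self--dual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Cohen--Macaulay modules of covariants for every self--dual representation of a connected reductive group whose non--stable locus has codimension at least two. The Cohen--Macaulay property is decided by the closed orbits with a stabilizer of rank one, and it holds if and only if the Hilbert series of the module is symmetric. We also find the non--Cohen--Macaulay locus of every module of covariants. As an application, we list the Cohen--Macaulay modules of covariants for several copies of the adjoint representation of any simple group. The main tool is a combination of local duality with a bound on the dimension of the nullcone.
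\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected complex reductive group with Lie algebra $\g$, and let $W$ be a finite dimensional representation. Write $S=\C[W]$ and $R=S^G$, and let $d=\dim R$. In this paper we decide, for every finite dimensional representation $U$, whether the \defi{module of covariants}
\[M_U=(S\oo U)^G\]
is Cohen--Macaulay (the zero module counts as Cohen--Macaulay). We make two assumptions:
\begin{itemize}
 \item $W$ is \defi{self--dual}: $W\simeq W^*$.
 \item $W$ is \defi{generic}: outside a closed subset of codimension at least two, every point has a closed orbit and a finite stabilizer.
\end{itemize}
The first assumption is automatic for the groups of type $A_1$, $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$, $E_8$, and for their products. For a simple group, the second excludes only finitely many self--dual $W$, up to trivial summands (Lemma~\ref{lem:generic}).

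The ring $R$ is always Cohen--Macaulay \cite{HR}, and the corresponding question for $M_U$ goes back to Stanley. He studied a functional equation for the Hilbert series of $M_U$, conjectured a sufficient condition for the Cohen--Macaulay property, and treated tori \cite{Sta79,Sta82}. Van den Bergh proved a large part of the conjecture \cite{VdB91}, and a converse for $\SL_2$ \cite{VdB94}. Brion showed that under mild hypotheses only finitely many irreducible $U$ give Cohen--Macaulay modules \cite{Bri}.

The most general earlier result is \cite{VdB99}. It expresses the local cohomology of $M_U$ through the characters of certain $\mathcal{D}$--modules, under a technical hypothesis which requires certain collapsing maps to be small. Explicit lists are known in special cases: for tori \cite{VdB93} (see \cite{SVdB} for symmetric weights), and for $\SL_n$ acting on copies of $\C^n$ by Raicu, Weyman and Witt \cite{RWW}, whose paper is our starting point.

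To state our answer, fix a maximal torus $T\subset G$. A cocharacter $\xi$ of $T$ splits $W$ into weight spaces $W_b$, $b\in\mathbb{Z}$. We write $W_+$ and $W_-$ for the sums of those with $b>0$ and $b<0$, and similarly for $\g$. Let $L_\xi$ be the centralizer of $\xi$ in $G$, and put
\[n(\xi)=\dim W_+-\dim\g_+,\qquad \eta(\xi)=\sum_{b>0}b\cdot(\dim W_b-\dim\g_b).\]
We call an injective $\xi$ a \defi{wall} if $W_0$ contains a closed $L_\xi$--orbit with a one--dimensional stabilizer. A wall is orthogonal to a hyperplane spanned by weights of $W$, so there are finitely many. For a wall $\xi$, let $C_\xi$ be the stabilizer in $L_\xi$ of a general point of $W_0$, and consider the virtual representation
\begin{equation}\label{eq:Theta}
\Theta_\xi=\det(W_-)\oo\det(\g_-)^*\oo\Sym(W_-\oplus W_-)\oo\sum_{k\geq 0}(-1)^k\bigwedge\nolimits^k(\g_-\oplus\g_-)
\end{equation}
of $L_\xi$. Its $\xi$--weight spaces are finite dimensional, so $e_\xi(U)=\dim(U\oo\Theta_\xi)^{C_\xi}$ is an integer. Finally, let $P_U(t)$ be the Hilbert series of $M_U$.

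\begin{covariants*}[Theorem~\ref{thm:covariants}]
If $W$ is self--dual and generic, then the following are equivalent for every $U$.
\begin{enumerate}
 \item[(a)] $M_U$ is Cohen--Macaulay.
 \item[(b)] $M_U$ is Cohen--Macaulay at every point of $\Spec R$ that represents a closed orbit with a stabilizer of rank one.
 \item[(c)] $P_U(1/t)=(-1)^d\,t^{\dim W}P_U(t)$.
 \item[(d)] $e_\xi(U)=0$ for every wall $\xi$.
\end{enumerate}
\end{covariants*}

No smallness hypothesis is needed. To our knowledge, the equivalence of (a), (b) and (c) for groups of higher semisimple rank is new even in the range covered by \cite{VdB99}. By the Molien--Weyl formula, (c) is a condition on the weights of $W$ and $U$ and the roots of $G$. Condition (d) holds if all the weights $\mu$ of $U$ satisfy $\langle\mu,\xi\rangle<\eta(\xi)$ for all walls $\xi$. These are the inequalities of Stanley and Van den Bergh, restricted to walls. Corollary~\ref{cor:polytope} gives a simple condition under which they are also necessary, and it leads to complete lists such as the following.

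\begin{adjoint*}[Theorem~\ref{thm:adjoint}]
Let $G$ be a simple adjoint group and $W=\g^{\oplus m}$, where $m\geq 2$, and $m\geq3$ if $G=\PGL_2$. Let $\rho$ be the half sum of the positive roots. If $U$ is irreducible of highest weight $\lambda$, then $M_U$ is Cohen--Macaulay if and only if every simple root has a strictly positive coefficient in $2(m-1)\rho-\lambda$.
\end{adjoint*}

\begin{example}\label{ex:matrices}
Let $\PGL_n$ act on $m$--tuples of $n\times n$ matrices by conjugation, with $m,n\geq2$ and $(m,n)\neq(2,2)$. For $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)$ with $\sum\lambda_i=0$, the module of covariants of type $S_\lambda\C^n$ is Cohen--Macaulay precisely when
\[\lambda_1+\cdots+\lambda_i<(m-1)\cdot i\cdot(n-i)\quad\text{for }i=1,\dots,n-1.\]
The weights $0$ and $(1,0,\dots,0,-1)$ recover the theorem of \cite{VdB89} that trace rings of generic matrices are Cohen--Macaulay.
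\end{example}

We also describe where the Cohen--Macaulay property fails. Let $\m$ be the maximal homogeneous ideal of $R$, and for a wall $\xi$ let $Y_\xi$ be the closure of the image of $W_0$ in $\Spec R$.

\begin{locus*}[Theorem~\ref{thm:locus}]
Let $W$ be self--dual and generic. The non--Cohen--Macaulay locus of $M_U$ is the union of the $Y_\xi$ with $e_\xi(U)\neq0$, and $Y_\xi$ has codimension $2n(\xi)-1$. If this union is non--empty and $n_0$ is the least $n(\xi)$ occurring in it, then the largest $j<d$ with $H^j_\m(M_U)\neq0$ is $d+1-n_0$.
\end{locus*}

Our strategy is to pass to a slice at a general point of the non--Cohen--Macaulay locus. There the modules $\Ext^i_R(M_U,R)$, $i>0$, have finite length. Self--duality makes the nullcone small, so that both $M_U$ and its dual have depth greater than $d/2$. Local duality then leaves room for only one possibility, which we state for groups that need not be connected.

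\begin{ext*}[Theorem~\ref{thm:ext}]
Let $G$ be reductive, and let $W$ be self--dual and generic, with $\det W\simeq\det\g$. Suppose that $i\geq1$ is minimal with $\Ext^i_R(M_U,R)\neq0$, and that this module has finite length. Then $G$ has rank one, $W^T=0$, and $d=2i+1$.
\end{ext*}

The idea of comparing the depth of a module with that of its dual is taken from Hartshorne and Ogus \cite{HO}. The bound on the nullcone is of the kind used by Schwarz \cite{Sch}, and the description of the canonical module is due to Knop \cite{Kno}.

We do not solve the problem for all representations. The theorems become false if either assumption is dropped (Section~\ref{subsec:sharp}), and in particular they complement the result of \cite{RWW} for $n\geq3$ without containing it. Nor do we compute the depth of $M_U$ when it is less than $d$.

In Section~\ref{sec:prelim} we fix notation and recall Luna's theorems. Section~\ref{sec:ext} contains the duality argument, and Section~\ref{sec:rankone} the calculation for stabilizers of rank one. In Section~\ref{sec:main} we combine the two and work out the applications.

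\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant theory {\cite{MFK}}}\label{subsec:git}
In Sections~\ref{sec:prelim} and~\ref{sec:ext} the reductive group $G$ is allowed to be disconnected, since we will apply the results to stabilizers. We keep the notation of the Introduction and write $r=\dim T$. Let $\pi:W\to Y=\Spec R$ be the quotient map. The \defi{nullcone} $\N=\pi^{-1}(\pi(0))$ is defined by the ideal $I=\m S$, and we let $c$ be its codimension in $W$. The set $W^s$ of \defi{stable} points, those with closed orbit and finite stabilizer, is open and is a union of fibers of $\pi$.

We say that $(G,W)$ is \defi{admissible} if
\[W\simeq W^*,\qquad \det W\simeq\det\g,\qquad \codim(W\setminus W^s)\geq2.\]
In this case $d=\dim W-\dim G$. If $G$ is connected then the middle condition follows from the first, because $\det\g$ is trivial and the character group of $G$ is torsion free.

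By the Hilbert--Mumford criterion,
\begin{equation}\label{eq:HM}
\N=\bigcup_{\xi}G\cdot W_+,\qquad W\setminus W^s=\bigcup_{\xi\neq0}G\cdot(W_0\oplus W_+),
\end{equation}
where $\xi$ runs over the cocharacters of $T$, and only finitely many different subspaces occur. Both $W_+$ and $W_0\oplus W_+$ are preserved by the parabolic subgroup with Lie algebra $\g_0\oplus\g_+$, which has codimension $\dim\g_+$.

\begin{lemma}\label{lem:generic}
If $W$ is self--dual, then $\codim(W\setminus W^s)\geq\min_{\xi\neq0}n(\xi)$. If moreover $G$ is simple, $W^G=0$ and $\dim W\geq\dim G\cdot(\dim G+3)$, then $W$ is generic.
\end{lemma}

\begin{proof}
The set $G\cdot(W_0\oplus W_+)$ has codimension at least $\dim W_--\dim\g_+=n(\xi)$. If $G$ is simple and $\xi\neq0$, then $\g$ has a basis consisting of conjugates of the derivative of $\xi$. The corresponding $\dim G$ translates of $W_0$ intersect in $W^G=0$, so $2\dim W_+=\codim W_0\geq\dim G+3$. Since $2\dim\g_+\leq\dim G-1$, we get $n(\xi)\geq2$.
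\end{proof}

\subsection{Luna's theorems {\cite{Lun73,Lun75}}}\label{subsec:luna}
Let $x\in W$ have a closed orbit. Its stabilizer $H$ is reductive, with Lie algebra $\h$. Choose an $H$--stable complement $N$ to $\g\cdot x$ in $W$, and write $N=N^H\oplus V$ as representations of $H$. We call $(H,V)$ the \defi{slice} at $x$. We use the following facts.
\begin{enumerate}
 \item[(L1)] There is an affine open neighborhood $N^\circ$ of $0$ in $N$, which is a union of fibers of $N\to N\git H$, such that $v\mapsto x+v$ induces an \'etale map $N^\circ\git H\to Y$ and an isomorphism $G\times^HN^\circ\simeq W\times_Y(N^\circ\git H)$. For $v\in N^\circ$ we have $G_{x+v}=H_v$, and $G\cdot(x+v)$ is closed if and only if $H\cdot v$ is.
 \item[(L2)] The conjugacy classes of stabilizers of closed orbits divide $Y$ into finitely many locally closed \defi{strata}. In $N\git H=N^H\times V\git H$, the stratum through the origin is $N^H\times\{0\}$.
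 \item[(L3)] If $x$ is any point fixed by a cocharacter $\xi$, then $G\cdot x$ is closed if and only if $L_\xi\cdot x$ is closed.
\end{enumerate}
As representations of $H$ we have
\begin{equation}\label{eq:slice}
W\oplus\h\simeq N^H\oplus V\oplus\g.
\end{equation}
We abbreviate $E^i(U)=\Ext^i_R(M_U,R)$. We write $E^i_x(U)$ for the same module formed for the slice $(H,V)$ and the restriction of $U$ to $H$.

\begin{lemma}\label{lem:slice}
If $(G,W)$ is admissible then so is $(H,V)$. The pullback of $E^i(U)$ to $N^\circ\git H$ is the restriction of $\C[N^H]\oo E^i_x(U)$.
\end{lemma}

\begin{proof}
The representations $\g$ and $\h$ of $H$ are self--dual, so (\ref{eq:slice}) shows that $V\simeq V^*$ and $\det V\simeq\det\h$. By (L1), the non--stable locus of $N$ has codimension at least two near $0$. This locus is the product of $N^H$ with the cone $V\setminus V^s$, so $V$ is generic. Again by (L1), $M_U$ pulls back to $\C[N^H]\oo(\C[V]\oo U)^H$. The last claim follows, since $\Ext$ commutes with flat base change.
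\end{proof}

\subsection{Local cohomology and Hilbert series {\cite[Ch.~3--4]{BH}}}\label{subsec:loccoh}
The \v{C}ech complex on homogeneous generators of $\m$ gives the identity
\begin{equation}\label{eq:invariants}
H^j_\m(M_U)=\left(H^j_I(S)\oo U\right)^G,
\end{equation}
which is also the basis of \cite{VdB91,RWW}. Since $S$ is Cohen--Macaulay and $I$ has height $c$, it follows that
\begin{equation}\label{eq:depth}
H^j_\m(M_U)=0\quad\text{for all }j<c\text{ and all }U.
\end{equation}
If $G$ is finite then $c=d$, so every $M_U$ is Cohen--Macaulay.

Let $\omega_R$ be the graded canonical module of $R$, and let $M$ be a finitely generated graded $R$--module. By local duality, $\Ext^i_R(M,\omega_R)$ is the graded dual of $H^{d-i}_\m(M)$. Furthermore,
\begin{equation}\label{eq:hilbert}
\sum_{i\geq0}(-1)^i\Hilb(\Ext^i_R(M,\omega_R);t)=(-1)^d\Hilb(M;1/t)
\end{equation}
as rational functions. This is checked on a free resolution of $M$ over a Noether normalization of $R$.

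\section{Ext modules via the nullcone and local duality}\label{sec:ext}

The two lemmas below are essentially known. We include proofs in order to cover disconnected groups and non--trivial generic stabilizers.

\begin{lemma}\label{lem:nullcone}
If $(G,W)$ is admissible, then $2c\geq d+r+\dim W^T$.
\end{lemma}

\begin{proof}
Self--duality gives $\dim W_+\leq(\dim W-\dim W^T)/2$ for every $\xi$. We also have $\dim\g_+\leq(\dim G-r)/2$. By (\ref{eq:HM}),
\[2\dim\N\leq\dim W-\dim W^T+\dim G-r,\]
which is the claim, since $d=\dim W-\dim G$.
\end{proof}

\begin{lemma}[cf.\ {\cite{Kno}}]\label{lem:dual}
Suppose that $W$ is generic and $\det W\simeq\det\g$. Then $\omega_R\simeq R(-\dim W)$, and the natural map $M_{U^*}\to\Hom_R(M_U,R)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $Y^s=\pi(W^s)$. Covariants on $W^s$ extend to $W$, so every module of covariants equals its module of sections over $Y^s$. Applying this to $R$, which is normal, we see that $Y\setminus Y^s$ has codimension at least two. The reflexive modules $\omega_R$ and $\Hom_R(M_U,R)$ therefore also equal their modules of sections over $Y^s$. It suffices to prove both statements on $Y^s$.

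At a stable point the group $H$ is finite, and by (\ref{eq:slice}) it acts on $N$ with determinant one. If $H'$ is the kernel of this action, then $H/H'$ contains no pseudo--reflections, so it acts freely outside a subset of codimension two. On the quotient of the free locus, the modules of covariants of $U$ and $U^*$ are the mutually dual vector bundles associated to $U^{H'}$ and $(U^*)^{H'}$. Both modules are reflexive, so they are dual on all of $N/H$. By (L1), this proves the second statement.

For the first, contract a constant volume form on $W$ with the vector fields coming from a basis of $\g$. The result is a $d$--form which is horizontal, homogeneous of degree $\dim W$, and $G$--invariant because $\det W\simeq\det\g$. For stable $x$ it restricts to a volume form on $x+N^\circ$. Hence it descends to a generator of the canonical sheaf of $Y^s$.
\end{proof}

For admissible $(G,W)$ we thus have that $R$ is Gorenstein and $E^0(U)=M_{U^*}$. Since $M_U$ is torsion free, its non--Cohen--Macaulay locus is $\bigcup_{i\geq1}\Supp E^i(U)$. Each graded piece of $S$ is self--dual, so $P_{U^*}=P_U$, and (\ref{eq:hilbert}) becomes
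\begin{equation}\label{eq:Delta}
\Delta_U(t):=(-1)^dP_U(1/t)-t^{\dim W}P_U(t)=t^{\dim W}\sum_{i\geq1}(-1)^i\Hilb(E^i(U);t).
\end{equation}

\begin{theorem}\label{thm:ext}
Let $(G,W)$ be admissible. Suppose that $i\geq1$ is minimal with $E^i(U)\neq0$, and that $E^i(U)$ has finite length. Then $r=1$, $W^T=0$, $d=2i+1$, and $E^j(U)=0$ for all $j>i$.
\end{theorem}

\begin{proof}
The module $M_U$ is not Cohen--Macaulay, so $G$ is infinite and $r\geq1$. By local duality $H^{d-i}_\m(M_U)\neq0$, and (\ref{eq:depth}) gives
\begin{equation}\label{eq:first}
c\leq d-i.
\end{equation}
In particular $i<d$, since $W^s\neq\emptyset$ implies $c\geq1$. By Lemma~\ref{lem:dual} there is an exact triangle
\[M_{U^*}\lra\mathbf{R}\!\Hom_R(M_U,R)\lra Q\lra M_{U^*}[1],\]
where $Q$ has cohomology $E^j(U)$ in each degree $j\geq1$ and no other cohomology. We apply $\mathbf{R}\Gamma_\m$ to it. The middle term becomes $\Hom_R(M_U,H^d_\m(R))[-d]$, because $H^d_\m(R)$ is injective and is the only local cohomology of $R$. The lowest cohomology of $Q$ is $E^i(U)$, so
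\[H^i_\m(Q)=H^0_\m(E^i(U))=E^i(U).\]
As $i<d$, the long exact sequence embeds $E^i(U)$ into $H^{i+1}_\m(M_{U^*})$. Now (\ref{eq:depth}), applied to $U^*$, gives
\begin{equation}\label{eq:second}
c\leq i+1.
\end{equation}
Adding (\ref{eq:first}) and (\ref{eq:second}) and using Lemma~\ref{lem:nullcone}, we obtain
\[d+r+\dim W^T\leq2c\leq d+1.\]
Therefore $r=1$, $W^T=0$, and $c=d-i=i+1$. For $j>i$ we have $d-j<c$, so $E^j(U)=0$ by (\ref{eq:depth}).
\end{proof}

\section{Stabilizers of rank one}\label{sec:rankone}

From now on $G$ is connected, and $W$ is self--dual and generic.

\subsection{Walls and their slices}\label{subsec:walls}
Let $\xi$ be an injective cocharacter of $T$. A \defi{base point} for $\xi$ is a point $x$ with closed orbit, whose slice $(H,V)$ has the following two properties: $\xi(\Gm)$ is a maximal torus of $H$, and $V_0=0$. A base point for $\xi$ is also one for $-\xi$.

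\begin{lemma}\label{lem:walls}
The cocharacter $\xi$ is a wall if and only if it has a base point. If $x$ is a base point, then
\begin{enumerate}
 \item $C_\xi$ is conjugate in $L_\xi$ to $C=H\cap L_\xi$;
 \item $Y_\xi$ is the closure of $\pi(x+N^H)$;
 \item $\codim Y_\xi=\dim V\git H=2n(\xi)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a base point. The orbit $L_\xi\cdot x$ is closed by (L3). Its stabilizer $C$ is the centralizer of a maximal torus of $H$, so $\dim C=1$ and $\xi$ is a wall. The subspace $N_0=N^H$ is a complement to $\g_0\cdot x$ in $W_0$, and $C$ acts trivially on it. By (L1), applied to the action of $L_\xi$ on $W_0$, the set $L_\xi\cdot(x+N^H)$ is dense in $W_0$, and its general points have stabilizers conjugate to $C$. This proves (1) and (2), and shows that $\dim Y_\xi=\dim N^H$. For (3), note that $\dim V=2\dim V_+$ and $\dim H=1+2\dim\h_+$, while $n(\xi)=\dim V_+-\dim\h_+$ by (\ref{eq:slice}).

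Conversely, let $\xi$ be a wall. The stable locus $\Omega$ for the action of $L_\xi/\xi(\Gm)$ on $W_0$ is open and non--empty. For $x\in\Omega$, the orbit $G\cdot x$ is closed by (L3). The centralizer of $\xi$ in $G_x$ has dimension one, so $\xi(\Gm)$ is a maximal torus of $G_x$. Choose $x\in\Omega$ such that $H=G_x$ is minimal with respect to inclusion. For $v\in N_0$ near $0$ we have $x+v\in\Omega$ and $G_{x+v}=H_v\subset H$, hence $H_v=H$. Thus $N_0=N^H$, which means that $V_0=0$.
\end{proof}

\subsection{The Ext modules at a base point}\label{subsec:local}
The local calculation is an equivariant form of those for $\Gm$ and $\SL_2$ in \cite{Sta82,VdB93,VdB94}.

\begin{proposition}\label{prop:rankone}
Let $x$ be a base point for the wall $\xi$, and let $C=H\cap L_\xi$. Then $e_{\pm\xi}(U)\geq0$, and $E^j_x(U)=0$ for all $j\geq1$ other than $i=n(\xi)-1$. We have $i\geq1$ and
\[\dim_\C E^i_x(U)=\begin{cases}e_\xi(U)+e_{-\xi}(U)&\text{if }H=C,\\ e_\xi(U)=e_{-\xi}(U)&\text{if }H\neq C.\end{cases}\]
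\end{proposition}

\begin{proof}
A reductive subgroup of $H$ of positive dimension contains a conjugate of $\xi(\Gm)$, and $V_0=0$. Hence every closed orbit in $V\setminus\{0\}$ has a finite stabilizer. The module $(\C[V]\oo U)^H$ is therefore Cohen--Macaulay away from the origin, and the $E^j_x(U)$ with $j\geq1$ have finite length. The vanishing statement now follows from Theorem~\ref{thm:ext}, Lemma~\ref{lem:slice} and Lemma~\ref{lem:walls}(3).

The nullcone of $V$ consists of non--stable points, so its codimension is at least two. This codimension is at most $\dim V\git H=2n(\xi)-1$, which gives $i\geq1$. Similarly, $q=\dim V_+=\codim V_+$ is at least two.

For a representation $A$ of $C$, put $\theta(A)=\det(A)\oo\Sym(A\oplus A)$. By (\ref{eq:slice}) we have $W_-\oplus\h_-\simeq V_-\oplus\g_-$. Together with the exactness of the Koszul complex, this shows that on $C$
\begin{equation}\label{eq:ThetaC}
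\Theta_\xi=\theta(V_-)\cdot\det(\h_-)^*\cdot\sum_k(-1)^k\bigwedge\nolimits^k(\h_-\oplus\h_-).
\end{equation}
Since $\xi$ is central in $C$, self--duality gives $V_+^*\simeq V_-$ as representations of $C$. Therefore
\begin{equation}\label{eq:linear}
H^q_{V_+}(\C[V])=\Sym(V_+^*)\oo\Sym(V_-)\oo\det(V_-)\simeq\theta(V_-),
\end{equation}
and likewise $H^q_{V_-}(\C[V])\simeq\theta(V_+)$. There are two possibilities for the identity component $H^\circ$.

\smallskip
\emph{Case 1: $H^\circ=\xi(\Gm)$.} Here $n(\xi)=q$, the quotient $V\git H$ has dimension $2q-1$, and $\Theta_\xi=\theta(V_-)$ on $C$. In particular $e_{\pm\xi}(U)\geq0$. The nullcone is $V_+\cup V_-$, and $V_+\cap V_-=0$ has codimension $2q>q+1$. The Mayer--Vietoris sequence gives
\[H^q_{V_+\cup V_-}(\C[V])=H^q_{V_+}(\C[V])\oplus H^q_{V_-}(\C[V]).\]
By local duality and (\ref{eq:invariants}), $E^{q-1}_x(U)$ is dual to the space of $H$--invariants in the tensor product of this module with $U$. If $H=C$, we conclude by (\ref{eq:linear}). Otherwise $C$ has index two in $H$, and an element of $H\setminus C$ interchanges the two summands. The invariants then have dimension $e_\xi(U)=e_{-\xi}(U)$.

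\smallskip
\emph{Case 2: $H^\circ$ is not a torus.} Since $V\neq0$ has no zero weight, $H^\circ=\SL_2$. Now $n(\xi)=q-1$ and $i=q-2$. Every automorphism of $\SL_2$ is inner, so $H=H^\circ\cdot Z$ and $C=\xi(\Gm)\cdot Z$, where $Z$ is the centralizer of $H^\circ$ in $H$. Let $\alpha$ be the character of $C$ on $\h_+$. It is trivial on $Z$. For any representation $A$ of $H$, the Weyl character formula for the $\SL_2$--module $A^Z$ gives
\begin{equation}\label{eq:weyl}
\dim A^H=\dim(A\cdot(1-\alpha))^C.
\end{equation}

The pair $(C,V)$ is admissible. Indeed, $\det V\simeq\det\h$ is trivial on $C$, the group $C$ acts trivially on its own Lie algebra, and the non--stable locus $V_+\cup V_-$ has codimension $q\geq2$. Write $\Delta^H$ and $\Delta^C$ for the functions (\ref{eq:Delta}) attached to $(H,V)$ and $(C,V)$, extended additively to virtual representations. The two quotients have dimensions $2q-3$ and $2q-1$, which are both odd. Hence (\ref{eq:weyl}) gives
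\[\Delta^H_U(t)=\Delta^C_{U\cdot(1-\alpha)}(t).\]

We evaluate at $t=1$. The left side equals $(-1)^{q-2}\dim E^i_x(U)$. The right side is computed by the argument of Case~1, applied to $(C,V)$. We get
\[\dim E^i_x(U)=\dim\bigl(U\cdot(\alpha-1)\cdot(\theta(V_-)+\theta(V_+))\bigr)^C.\]
A representative in $H^\circ$ of the non--trivial Weyl group element normalizes $C$. It preserves $U$, and it interchanges $\alpha$ with $\alpha^{-1}$ and $V_+$ with $V_-$. Therefore
\[\dim E^i_x(U)=\dim\bigl(U\cdot(\alpha-2+\alpha^{-1})\cdot\theta(V_-)\bigr)^C.\]
Since $\alpha-2+\alpha^{-1}=\alpha(1-\alpha^{-1})^2$, this equals $e_\xi(U)$ by (\ref{eq:ThetaC}). The same argument applies to $-\xi$.
\end{proof}

\section{Cohen--Macaulay modules of covariants}\label{sec:main}

\subsection{The non--Cohen--Macaulay locus}\label{subsec:locus}
Let $\Xi(U)$ be the set of walls $\xi$ with $e_\xi(U)\neq0$.

\begin{theorem}\label{thm:locus}
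The non--Cohen--Macaulay locus of $M_U$ is $\bigcup_{\xi\in\Xi(U)}Y_\xi$. If $\Xi(U)\neq\emptyset$ and $n_0=\min_{\xi\in\Xi(U)}n(\xi)$, then
\begin{enumerate}
 \item the largest $j<d$ with $H^j_\m(M_U)\neq0$ is $d+1-n_0$;
 \item $\Delta_U(t)$ is non--zero, and has a pole of order exactly $d+1-2n_0\geq0$ at $t=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $E^i=E^i(U)$. For $\xi\in\Xi(U)$, Proposition~\ref{prop:rankone} and Lemmas~\ref{lem:slice} and~\ref{lem:walls} show that
\begin{equation}\label{eq:support}
Y_\xi\subset\Supp E^{n(\xi)-1},\qquad Y_\xi\not\subset\Supp E^j\quad\text{for }1\leq j\neq n(\xi)-1.
\end{equation}

\emph{Claim.} Let $i\geq1$, and let $D$ be an irreducible component of $\Supp E^i$ that is not contained in $\Supp E^j$ for any $1\leq j<i$. Then $D=Y_\xi$ for some $\xi\in\Xi(U)$ with $n(\xi)=i+1$.

By (L2), a dense open subset of $D$ lies in a single stratum. Choose $y$ in this subset, outside the other components of $\Supp E^i$ and outside $\Supp E^j$ for $1\leq j<i$. Let $x$ be a point of the closed orbit over $y$, with slice $(H,V)$.

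The modules $E^j_x(U)$ are graded, so their supports are cones. By Lemma~\ref{lem:slice}, we have $E^j_x(U)=0$ for $1\leq j<i$, and $E^i_x(U)\neq0$. Near the origin, $N^H\times\Supp E^i_x(U)$ is contained in the stratum $N^H\times\{0\}$. Hence $E^i_x(U)$ has finite length, and $D$ is the closure of $\pi(x+N^H)$.

We can now apply Theorem~\ref{thm:ext} to $(H,V)$. It shows that $H$ has rank one, and that a maximal torus of $H$ fixes no non--zero vector of $V$. After moving $x$ in its orbit, we may assume that this torus is the image of an injective cocharacter $\xi$ of $T$. Then $x$ is a base point for $\xi$, and $D=Y_\xi=Y_{-\xi}$ by Lemma~\ref{lem:walls}. By Proposition~\ref{prop:rankone} we have $i=n(\xi)-1$, and $\xi$ or $-\xi$ belongs to $\Xi(U)$. This proves the Claim.

Let $D$ be a component of the non--Cohen--Macaulay locus, and take the least $i\geq1$ with $D\subset\Supp E^i$. The Claim shows that $D=Y_\xi$ for some $\xi\in\Xi(U)$. Together with (\ref{eq:support}), this proves the first assertion.

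Next take the least $i\geq1$ with $E^i\neq0$. The Claim gives $i\geq n_0-1$, and (\ref{eq:support}) gives equality. Now (1) follows by local duality.

The non--Cohen--Macaulay locus has dimension $d+1-2n_0$, and its components of that dimension are the $Y_\xi$ with $\xi\in\Xi(U)$ and $n(\xi)=n_0$. By (\ref{eq:support}), the module $E^{n_0-1}$ has dimension $d+1-2n_0$. Every other $E^j$ with $j\geq1$ is zero or has smaller dimension. Thus exactly one term on the right side of (\ref{eq:Delta}) contributes to the leading coefficient at $t=1$, and (2) follows.
\end{proof}

\subsection{Proof of the Theorem on Covariants}\label{subsec:covariants}

\begin{theorem}\label{thm:covariants}
Let $G$ be connected reductive, and let $W$ be self--dual and generic. For every finite dimensional representation $U$, conditions {\upshape(a)--(d)} of the Introduction are equivalent.
\end{theorem}

\begin{proof}
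It is clear that (a) implies (b). Every wall has a base point, and the stabilizer of a base point has rank one. So (b) implies (d) by Lemma~\ref{lem:slice} and Proposition~\ref{prop:rankone}. Theorem~\ref{thm:locus} shows that (d) implies (a).

Condition (c) says that $\Delta_U=0$. It follows from (a) by (\ref{eq:Delta}), and it implies (d) by Theorem~\ref{thm:locus}(2).
\end{proof}

\subsection{The inequalities}\label{subsec:inequalities}

\begin{corollary}\label{cor:polytope}
The module $M_U$ is Cohen--Macaulay if
\begin{equation}\label{eq:polytope}
\langle\mu,\xi\rangle<\eta(\xi)\quad\text{for all weights $\mu$ of $U$ and all walls $\xi$.}
\end{equation}
Suppose that for every wall $\xi$ the group $C_\xi$ is connected and $\dim W_1>\dim\g_1$. Then $M_U$ is Cohen--Macaulay if and only if {\upshape(\ref{eq:polytope})} holds.
\end{corollary}

\begin{proof}
Let $u$ denote the character of weight $-1$ of $\xi(\Gm)$. The restriction of $\Theta_\xi$ to $\xi(\Gm)$ is $u^{\eta(\xi)}f(u)$, where
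\[f(u)=\sum_{k\geq0}f_ku^k=\prod_{b>0}(1-u^b)^{-2(\dim W_b-\dim\g_b)}.\]
Under (\ref{eq:polytope}), all the $\xi$--weights of $U\oo\Theta_\xi$ are negative, so $e_\xi(U)=0$.

If $C_\xi$ is connected then it equals $\xi(\Gm)$, and
\[e_\xi(U)=\sum_{k\geq0}f_k\cdot\dim U_{\eta(\xi)+k}.\]
It remains to show that every $f_k$ is positive. At a base point we have $\dim W_b-\dim\g_b=\dim V_b-\dim\h_b$.

In Case~1 of Proposition~\ref{prop:rankone}, all these numbers are non--negative, and the one for $b=1$ is positive by hypothesis. So $f_k>0$ for all $k$.

In Case~2, $V$ is a sum of odd symmetric powers of $\C^2$, with positive weights $b_1,\dots,b_q$, where $q=i+2\geq3$. We may order them so that $b_1=1$ and $b_2\in\{1,3\}$. Then
\[f(u)=\frac{(1-u^2)^2}{\prod_{j}(1-u^{b_j})^2}=\frac{(1+u)^2}{(1-u^{b_2})^2}\cdot\prod_{j\geq3}\frac{1}{(1-u^{b_j})^2},\]
and again all the coefficients are positive.
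\end{proof}

\begin{theorem}\label{thm:adjoint}
Let $G$ be a simple adjoint group and $W=\g^{\oplus m}$, where $m\geq2$, and $m\geq3$ if $G=\PGL_2$. If $U$ is irreducible of highest weight $\lambda$, then $M_U$ is Cohen--Macaulay if and only if
\[\langle\lambda,\omega^\vee\rangle<(m-1)\cdot\langle2\rho,\omega^\vee\rangle\]
for every fundamental coweight $\omega^\vee$.
\end{theorem}

\begin{proof}
For $\xi\neq0$ we have $n(\xi)=(m-1)\dim\g_+\geq2$, so $W$ is generic by Lemma~\ref{lem:generic}. The center of $L_\xi$ acts trivially on $W_0=\g_0^{\oplus m}$. For a wall this center must be one--dimensional, so every wall is conjugate under the Weyl group to a fundamental coweight.

Conversely, let $\xi=\omega^\vee$ be a fundamental coweight. Since $G$ is adjoint, the center of $L_\xi$ is $\xi(\Gm)$. The first part of Lemma~\ref{lem:generic}, applied to $L_\xi/\xi(\Gm)$, shows that $W_0$ has stable points for this group. So $\xi$ is a wall. Two general elements of a semisimple Lie algebra generate it \cite{Kur}, hence $C_\xi$ is the center of $L_\xi$, which is connected. Since $\g_1$ contains a simple root space, we have $\dim W_1>\dim\g_1$.

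Finally, $\eta(\xi)=(m-1)\langle2\rho,\xi\rangle$, and the largest value of $\langle\mu,\xi\rangle$ on the weights of $U$ is $\langle\lambda,\xi\rangle$. The theorem now follows from Corollary~\ref{cor:polytope}.
\end{proof}

\begin{example}\label{ex:G2}
Let $G=G_2$ and $W=(\C^7)^{\oplus m}$ with $m\geq4$. The non--zero weights of $\C^7$ are the short roots. Hence $n(\xi)\geq2m-6\geq2$ for all $\xi\neq0$, and $W$ is generic.

A wall is orthogonal to a short root, so it is the coroot $\xi$ of a long root. For such $\xi$, the group $L_\xi/\xi(\Gm)=\PGL_2$ acts on $W_0$ by $m$ copies of its adjoint representation. Thus $\xi$ is a wall and $C_\xi=\xi(\Gm)$. We have $\dim W_+=\dim W_1=2m$, $\dim\g_1=4$ and $\dim\g_2=1$, so $\eta(\xi)=2m-6$.

Let $\omega_1$ and $\omega_2$ be the highest weights of $\C^7$ and $\g$. By Corollary~\ref{cor:polytope}, the module of covariants of highest weight $a\omega_1+b\omega_2$ is Cohen--Macaulay if and only if $a+2b<2m-6$.
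\end{example}

\begin{example}\label{ex:holes}
The extra hypothesis in Corollary~\ref{cor:polytope} is needed. For $\Gm$ acting with weights $\pm2,\pm3$ we have $\eta=5$. Condition (d) holds for the character of weight $k$ exactly when $|k|-5$ is not in the semigroup $\{0,2,3,4,\dots\}$. The Cohen--Macaulay modules are those with $|k|\leq4$ or $|k|=6$.
\end{example}

\subsection{The two assumptions are needed}\label{subsec:sharp}

\begin{remark}
The representation of $\Gm$ with weights $\pm1$ is self--dual but not generic. All its modules of covariants are free, while (c) holds for no non--trivial character.
\end{remark}

\begin{remark}
For $m>n\geq3$, the representation $(\C^n)^{\oplus m}$ of $\SL_n$ is generic but not self--dual. The stabilizer of a closed orbit is trivial or all of $\SL_n$, so (b) is vacuous. Nevertheless, by \cite[Theorem~4.6]{RWW}, the module of covariants attached to a partition $\mu$ is Cohen--Macaulay only when $\mu_s-\mu_{s+1}<m-n$ for all $s<n$.
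\end{remark}

\begin{remark}
Without self--duality, the natural form of (c) is
\[P_U(1/t)=(-1)^dt^{\dim W}P_{U^*}(t),\]
and it does not imply (a). Let $\Gm$ act with weights $3,3,-2,-2,-2$, and let $U$ have weights $-6,-6,9$. Here $d=4$ and $\N=W_+\cup W_-$. A Mayer--Vietoris calculation, as in Case~1 of Proposition~\ref{prop:rankone}, shows that the only non--zero $H^j_\m(M_U)$ with $j<4$ are $H^2_\m(M_U)$ and $H^3_\m(M_U)$. Both have dimension two and are concentrated in degree $-2$. Their contributions to (\ref{eq:hilbert}) cancel, so by Lemma~\ref{lem:dual} the functional equation holds, although $M_U$ is not Cohen--Macaulay.
\end{remark}

\begin{thebibliography}{VdB99}

\bibitem[Bri93]{Bri} M.~Brion, \emph{Sur les modules de covariants}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 1--21.

\bibitem[BH93]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

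\bibitem[HO74]{HO} R.~Hartshorne and A.~Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm. Algebra \textbf{1} (1974), 415--437.

\bibitem[HR74]{HR} M.~Hochster and J.~L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Kno89]{Kno} F.~Knop, \emph{Der kanonische Modul eines Invariantenrings}, J. Algebra \textbf{127} (1989), 40--54.

\bibitem[Kur51]{Kur} M.~Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. \textbf{2} (1951), 63--71.

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[Lun75]{Lun75} D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

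\bibitem[RWW14]{RWW} C.~Raicu, J.~Weyman and E.~E. Witt, \emph{Local cohomology with support in ideals of maximal minors and sub--maximal Pfaffians}, Adv. Math. \textbf{250} (2014), 596--610; arXiv:1305.1719.

\bibitem[Sch78]{Sch} G.~W. Schwarz, \emph{Representations of simple Lie groups with a free module of covariants}, Invent. Math. \textbf{50} (1978), 1--12.

\bibitem[\v{S}VdB18]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{On the noncommutative Bondal--Orlov conjecture for some toric varieties}, with an appendix by J.~P. Bell, arXiv:1804.02881.

\bibitem[Sta79]{Sta79} R.~P. Stanley, \emph{Combinatorics and invariant theory}, Proc. Sympos. Pure Math. \textbf{34} (1979), 345--355.

\bibitem[Sta82]{Sta82} R.~P. Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. \textbf{68} (1982), 175--193.

\bibitem[VdB89]{VdB89} M.~Van den Bergh, \emph{Trace rings of generic matrices are Cohen--Macaulay}, J. Amer. Math. Soc. \textbf{2} (1989), 775--799.

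\bibitem[VdB91]{VdB91} M.~Van den Bergh, \emph{Cohen--Macaulayness of modules of covariants}, Invent. Math. \textbf{106} (1991), 389--409.

\bibitem[VdB93]{VdB93} M.~Van den Bergh, \emph{Cohen--Macaulayness of semi--invariants for tori}, Trans. Amer. Math. Soc. \textbf{336} (1993), 557--580.

\bibitem[VdB94]{VdB94} M.~Van den Bergh, \emph{A converse to Stanley's conjecture for $\mathrm{Sl}_2$}, Proc. Amer. Math. Soc. \textbf{121} (1994), 47--51.

\bibitem[VdB99]{VdB99} M.~Van den Bergh, \emph{Local cohomology of modules of covariants}, Adv. Math. \textbf{144} (1999), 161--220.

\end{thebibliography}

\end{document}
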